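# Dipolar atoms in an array of cigar-shaped traps: A controlled realization of the inverse-squared interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dipolar atoms hopping between parallel cigar-shaped traps realize the harmonically confined Calogero-Sutherland model at every repulsive coupling. All longitudinal modes and all multiple occupancies of the traps are retained. The ground-state energy and the free energy agree with those of the Calogero-Sutherland model, up to an error that is linear in four small parameters and uniform per atom. For small clouds, the individual levels and the ground-state wave function converge as well. The traps need only be long compared with the distance between atoms, and the dependence of the error on their length is optimal. We also show that, contrary to an earlier claim, a condensate in each trap does not enhance the coupling.

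## I. Introduction

A quantum simulator is useful to the extent that its Hamiltonian is known to be the intended one. Cold atoms meet this demand for several models with short-range forces [1], and in some cases the reduction has been proved. An example is the derivation of the Lieb-Liniger gas from bosons in a thin trap [2].

The Calogero-Sutherland (CS) model [3,4] is the basic solvable model with long-range forces, and the standard example of exclusion statistics [5]. Exclusion-statistics thermodynamics was recently observed in a one-dimensional gas [6], but we know of no controlled cold-atom realization of the inverse-squared Hamiltonian itself. Tightly confined anyons, a natural candidate, have been proved to give the Tonks-Girardeau gas instead [7].

Yu observed that the dipolar force between long parallel condensates has an inverse-squared potential [8]. Yu, Luo and Wang developed this into a proposal for alkali atoms [9]. They assumed a single mode per trap and traps longer than the whole array, dropped the on-site repulsion, and replaced the lattice by a continuum. The many-body error of these steps was not estimated. They also reported that $N_0$ condensed atoms per trap multiply the coupling by $N_0^2$, and that a weakly repulsive gas collapses. Related arrays without tunneling were studied in Refs. [10,11], and lattice versions of the CS model arise for crystal steps [12].

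Here we derive the CS model from the multi-band Hamiltonian of such an array. The relative error is of order

$$\varepsilon=\rho+\frac1{\rho L}+\frac tU+\frac t\Delta , \tag{1}$$

whatever the number of atoms. In this formula $\rho$ measures the filling, $L$ is the trap length, $t$ the hopping, $U$ the on-site repulsion and $\Delta$ the longitudinal level spacing. No condensate is needed, the atoms may be bosons or fermions, and weak repulsion causes no collapse. With condensates we obtain the same limit, without a uniform bound, and find that the factor $N_0^2$ is absent.

The proof uses two classical devices: the hard-rod change of coordinates [13], and the comparison of difference and differential operators by interpolation [14]. To make them uniform in the atom number, we turn every comparison into an isometry and keep the discarded information in auxiliary variables.

Section II reduces the problem to a single band. Section III passes to the continuum, proves the main theorem and treats condensates. Section IV discusses experiments, and Sec. V concludes.

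## II. Reduction to a single band

### A. The system and its parameters

We consider $N$ identical atoms in the $x$-$y$ plane, with dipole moment $d$ along $z$. A deep lattice divides the plane into tubes at $x=n\in\mathbb Z$. The lattice spacing $a$ is the unit of length, and $k_B=1$. As in Ref. [9], we keep nearest-neighbor hopping and neglect the tube width in the force between different tubes. The Hamiltonian is

$$H=\sum_{i=1}^N\left(tK_i+\Omega n_i^2+h_i\right)+\sum_{i<j}V(n_i-n_j,\,y_i-y_j), \tag{2}$$

where $K\psi(n)=2\psi(n)-\psi(n+1)-\psi(n-1)$.

The operator $h$ is the harmonic oscillator along $y$, with spacing $\Delta$ and with its zero-point energy removed. Its ground-state density $\sigma(y)$ defines the tube length $L=1/\int\sigma^2dy$. For atoms of mass $m$, $\Delta=2\pi\hbar^2/mL^2$.

Between different tubes,

$$V(n,y)=d^2(n^2+y^2)^{-3/2},\qquad n\neq0 .$$

Within a tube, $V(0,y)$ may be any nonnegative even potential, or a repulsive contact term $g_1\delta(y)$. We define $U$ as the lowest eigenvalue of

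$$\tfrac18(h_1+h_2)+V(0,y_1-y_2) \tag{3}$$

on two-atom states with the appropriate exchange symmetry. For fermions, $U\ge\Delta/8$. For bosons with a contact term, $U/\Delta$ is a concave increasing function of $g_1/L\Delta$ with unit slope at zero. Hence $U$ is at least a constant times $\min(g_1/L,\Delta)$.

The target model is

$$H_{CS}=\sum_i\left(-t\partial_i^2+\Omega x_i^2\right)+\sum_{i<j}\frac G{(x_i-x_j)^2},\qquad G=\frac{2d^2}L=2t\lambda(\lambda-1), \tag{4}$$

with $\lambda\ge1$. It acts on $x_1<\dots<x_N$ with Friedrichs boundary conditions. Put $\hbar\omega=2\sqrt{t\Omega}$. The ground state is

$$\Psi_0\propto\prod_{i<j}|x_i-x_j|^\lambda\exp\Big(-\tfrac12\sqrt{\Omega/t}\sum_ix_i^2\Big),$$

and the complete spectrum is [3,4,15]

$$\mathcal E_0+\hbar\omega\sum_{j=1}^Nj\nu_j,\qquad \nu_j=0,1,2,\dots,\qquad \mathcal E_0=\tfrac12\hbar\omega N[1+\lambda(N-1)] . \tag{5}$$

We denote the ordered levels of $H_{CS}$ by $\mathcal E_k$, and those of $H$ by $E_k$.

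The filling parameter in Eq. (1) is $\rho=(N\hbar\omega/t)^{1/2}$. For large $N$ it is $\pi\sqrt\lambda$ times the number of atoms per tube at the center of the cloud. We will often use

$$\Omega N^2=\tfrac14t\rho^4,\qquad \tfrac12Nt\rho^2\le\mathcal E_0\le\tfrac12\lambda Nt\rho^2 . \tag{6}$$

Throughout, $c$ and $C$ are positive constants depending only on $\lambda$, and $\varepsilon$ is below a threshold depending only on $\lambda$.

We write $A\succeq B$ if there is an isometry $J$, possibly between different Hilbert spaces, such that

$$\langle\psi,A\psi\rangle\ge\langle J\psi,BJ\psi\rangle\quad\text{for all }\psi .$$

This relation is transitive. By the min-max principle, it implies that each eigenvalue of $A$ is at least the corresponding eigenvalue of $B$.

### B. Multiple occupancy

The single-band model that we aim for is

$$H_v=\sum_i(tK_i+\Omega n_i^2)+\sum_{i<j}v(n_j-n_i),\qquad v(x)=\iint\sigma(y)\sigma(y')V(x,y-y')\,dy\,dy' . \tag{7}$$

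It acts on functions of $n_1<\dots<n_N$, extended by zero to $\mathbb Z^N$. Multiplying such a function by the longitudinal ground modes and (anti)symmetrizing preserves its energy. Thus

$$H_v\succeq H . \tag{8}$$

For the converse, let $\psi$ be any state of $H$. For $n_1\le\dots\le n_N$ put $\phi(n,y)=\sqrt{p(n)}\,\psi(n,y)$, where $p(n)$ counts the distinct rearrangements of $n$. Put $\phi=0$ for all other $n$. This map is an isometry. Let $D$ be the number of ties, that is, of indices $i$ with $n_i=n_{i+1}$.

Call $(n,\,n'=n+e_i)$ an ordered bond if both ends are weakly increasing. Let $\mu$ be the occupancy of the tube that atom $i$ leaves, counted in $n$. Let $\mu'$ be the occupancy of the tube it enters, counted in $n'$. The bond has $p(n)\mu=p(n')\mu'$ images under permutations, and each tie blocks two moves. Writing $\mathcal K=\sum_iK_i$, and using norms in the $y$ variables, we have

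$$\langle\mathcal K\rangle_\psi=\sum_{\rm bonds}\big\|\sqrt\mu\,\phi(n)-\sqrt{\mu'}\,\phi(n')\big\|^2,\qquad 
\langle\mathcal K\rangle_\phi=\sum_{\rm bonds}\|\phi(n)-\phi(n')\|^2+2\langle D\rangle .$$

In a given configuration, each occupied tube is the source of exactly one ordered bond and the destination of exactly one. Therefore

$$\sum_{\rm bonds}(\mu-1)\|\phi(n)\|^2=\sum_{\rm bonds}(\mu'-1)\|\phi(n')\|^2=\langle D\rangle .$$

Since $(\sqrt\mu-1)^2\le\mu-1$, the triangle inequality gives, for $0<\eta\le1$,

$$\langle\mathcal K\rangle_\phi\le\big(\langle\mathcal K\rangle_\psi^{1/2}+2\langle D\rangle^{1/2}\big)^2+2\langle D\rangle\le(1+\eta)\langle\mathcal K\rangle_\psi+\frac{10}\eta\langle D\rangle .$$

Choosing $\eta=20t/U$ yields

$$t\langle\mathcal K\rangle_\psi\ge(1-20t/U)\,t\langle\mathcal K\rangle_\phi-\tfrac12U\langle D\rangle . \tag{9}$$

Each atom belongs to at most two ties. Applying the definition (3) to every tie gives

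$$\tfrac14\sum_ih_i+\sum_{i<j:\,n_i=n_j}V(0,y_i-y_j)\ge UD . \tag{10}$$

Now introduce $\xi_i=n_i+i$. These coordinates increase strictly, and $\langle\mathcal K\rangle_\phi$ is the hard-core kinetic energy of Eq. (7) in the variables $\xi$. The trap obeys $n_i^2\ge(1-\rho)\xi_i^2-N^2/\rho$. By Eq. (6),

$$\Omega\sum_in_i^2\ge(1-\rho)\,\Omega\sum_i\xi_i^2-\tfrac12\rho\,\mathcal E_0 . \tag{11}$$

### C. Longitudinal modes

Take a pair $i<j$ in different tubes and put $\xi=\xi_j-\xi_i$. Then $\xi\ge j-i$, and the pair interaction is at least $W=V(\xi,y_i-y_j)$. Let $P$ project both atoms onto the ground mode, and put $Q=1-P$ and $h_{ij}=h_i+h_j$. Since $W\ge0$,

$$W\ge(1-\eta)\,v(\xi)P-\eta^{-1}QWQ,\qquad Q\le h_{ij}/\Delta .$$

To bound $QWQ$, let $u$ be any state and regard $w=Qu$ as a vector-valued function of $r=y_i-y_j$. Then

$$\|w\|^2\le\frac{\langle h_{ij}\rangle_u}\Delta,\qquad \|\partial_rw\|^2\le\frac m{\hbar^2}\langle w,(h_{ij}+\Delta)w\rangle\le\frac{2m}{\hbar^2}\langle h_{ij}\rangle_u .$$

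We combine these with $\sup_r\|w(r)\|^2\le\|w\|\,\|\partial_rw\|$ and $\int W\,dr=GL/\xi^2$. The result is

$$QWQ\le2\sqrt\pi\,\frac G{\xi^2}\frac{h_{ij}}\Delta .$$

Also $v(\xi)\le G/\xi^2$, as shown in Eq. (14) below. Hence

$$W\ge(1-\eta)\,v(\xi)-\frac{5G}{\eta\Delta}\,\frac{h_i+h_j}{(j-i)^2} . \tag{12}$$

Choose $\eta=70G/\Delta\le Ct/\Delta$. (For $G=0$ this step is unnecessary.) Since $\sum_{j\ne i}(j-i)^{-2}\le\pi^2/3$, the negative terms in Eq. (12) add up to at most $\frac14\sum_ih_i$.

Pairs in the same tube do not receive their term $v(\xi_j-\xi_i)$ from Eq. (12). The missing terms total at most $\pi^2GD/6\le UD/2$. They are covered by what remains of Eq. (10) after the loss in Eq. (9). Adding Eqs. (9)–(12), we obtain

$$H\succeq(1-C\varepsilon)H_v+\tfrac12\sum_ih_i-\tfrac12\rho\,\mathcal E_0 . \tag{13}$$

The longitudinal modes are still present on the right-hand side, but they have decoupled.

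## III. The inverse-squared lattice model and its continuum limit

### A. Finite length of the tubes

The Fourier transform of $V(x,y)$ in $y$ is $2d^2|k|\,\mathsf K_1(|k|x)/x$, where $\mathsf K_\nu$ is the modified Bessel function. Define the probability density $w(k)=|\hat\sigma(k)|^2/\int|\hat\sigma|^2dk$. Parseval's identity and $u\mathsf K_1(u)=1-\int_0^us\,\mathsf K_0(s)\,ds$ give, for $x>0$,

$$v(x)=\frac G{x^2}-Gf(x),\qquad f(x)=\int dk\,w(k)\,k^2\int_0^1s\,\mathsf K_0(s|k|x)\,ds . \tag{14}$$

The function $\mathsf K_0$ is positive, decreasing and convex, with integral $\pi/2$. Therefore $f$ is positive, decreasing and convex, and

$$\int_0^\infty f\,dx=\frac\pi2\int|k|\,w(k)\,dk=\frac\pi L . \tag{15}$$

Only the last equality uses the Gaussian shape of $\sigma$.

Let $H_L$ be the lattice model (7) with $v(x)$ replaced by $G/x^2$, and let $\gamma_l=n_{l+1}-n_l$. Convexity gives

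$$f(n_{i+q}-n_i)\le\frac1q\sum_{l=i}^{i+q-1}f(q\gamma_l).$$

For a fixed $q$, each gap occurs for at most $q$ values of $i$. Summing over $i$ and $q$, and using monotonicity, we find

$$\sum_{i<j}f(n_j-n_i)\le\sum_l\sum_{q\ge1}f(q\gamma_l)\le\frac\pi L\sum_l\frac1{\gamma_l}\le\frac\pi{2\rho L}\sum_l\big(\gamma_l^{-2}+\rho^2\big).$$

By Eq. (6),

$$\Big(1-\frac C{\rho L}\Big)H_L-\frac C{\rho L}\,\mathcal E_0\le H_v\le H_L . \tag{16}$$

The size of the cloud does not enter, although distant pairs may be far outside the inverse-squared regime.

### B. From the lattice to the continuum

Linear interpolation loses part of the norm of each atom. We store the lost part in a flag $\alpha\in\{0,1,\dots,b\}$, where $b=\lceil\rho^{-1/2}\rceil\ge2$.

Let $\chi(x)=\sqrt{2/b}\,\cos(\pi x/b)$ for $|x|\le b/2$, and $\chi=0$ elsewhere. For $u\in\ell^2(\mathbb Z)$, let $(Iu)(x,0)$ be the piecewise linear interpolant of $u$. For $\alpha\ge1$ put

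$$(Iu)(x,\alpha)=\frac1{\sqrt6}\sum_{n\equiv\alpha\ ({\rm mod}\ b)}[u(n+1)-u(n)]\,\chi(x-n) .$$

The interpolant has squared norm $\|u\|^2-\langle K\rangle_u/6$, and its derivative has squared norm $\langle K\rangle_u$. For a fixed $\alpha\ge1$ the bumps do not overlap, so the flagged components have total weight $\langle K\rangle_u/6$. Thus $I$ is an isometry, and

$$\|\partial_xIu\|^2=\Big(1+\frac{\pi^2}{6b^2}\Big)\langle K\rangle_u .$$

Apply $I$ to every coordinate of a state $\phi$ of $H_L$, and call the result $\Phi$. Let $N_f$ count the nonzero flags. Then

$$\sum_i\|\partial_i\Phi\|^2\le(1+C\rho)\langle\mathcal K\rangle_\phi,\qquad\langle N_f\rangle_\Phi=\tfrac16\langle\mathcal K\rangle_\phi . \tag{17}$$

Set $r_i=1$ if $\alpha_i=0$, and $r_i=b$ otherwise. The value $\Phi(x,\alpha)$ depends only on those $\phi(n)$ for which $n$ is strictly increasing and $|x_i-n_i|\le r_i$ for all $i$. We call these $n$ the sources of $(x,\alpha)$.

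In each flag sector we translate the coordinates:

$$X_i=x_i+r_i+2\sum_{j<i}r_j .$$

This preserves the norm and Eq. (17). For every source $n$ and all $i<j$,

$$X_j-X_i\ge n_j-n_i\ge1,\qquad|X_i-n_i|\le2(N+bN_f) . \tag{18}$$

In particular, the translated function vanishes near the collision planes and is an admissible state for $H_{CS}$.

To compare the potential energies we use the following fact.

*If $Y\ge0$, and $Z(x,\alpha)\le Y(n)$ for every source $n$ of $(x,\alpha)$, then $\langle Z\rangle_\Phi\le\langle Y\rangle_\phi$.*

Indeed, fix $s>0$. On the set $\{Z>s\}$, the function $\Phi$ coincides with the image of $\mathbf 1_{Y>s}\,\phi$. Since the map is an isometry, $\|\mathbf 1_{Z>s}\Phi\|^2\le\|\mathbf 1_{Y>s}\,\phi\|^2$. Integrating over $s$ proves the claim.

Equations (6) and (18), with $N_f\le N$ and $b^2\le4/\rho$, imply

$$\Omega\sum_iX_i^2\le(1+\rho)\,\Omega\sum_in_i^2+\frac{16\,\Omega N^2}\rho\,(N+b^2N_f)\le(1+\rho)\,\Omega\sum_in_i^2+8\rho\,\mathcal E_0+16t\rho^2N_f .$$

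We can therefore take $Y$ to be $1+\rho$ times the potential of $H_L$. For $Z$ we take the potential of $H_{CS}$ at $X$, minus $8\rho\,\mathcal E_0+16t\rho^2N_f$. Equation (17) also bounds $t\rho\langle N_f\rangle$ by $\rho\,t\langle\mathcal K\rangle/6$. Altogether,

$$(1+C\rho)H_L\succeq H_{CS}+t\rho N_f-8\rho\,\mathcal E_0 . \tag{19}$$

### C. From the continuum to the lattice

Let $\Psi$ be smooth, with compact support in $x_1<\dots<x_N$. Such functions are dense in the form domain of $H_{CS}$. Write

$$x_i=n_i-i+\theta_i,\qquad n_i\in\mathbb Z,\quad0\le\theta_i<1,$$

and set $\phi(n,\theta)=\Psi(x)$. This is an isometry. On the support, $n$ is strictly increasing, $n_j-n_i>x_j-x_i$ for $i<j$, and $|n_i-x_i|\le N$. The interaction can therefore only decrease, and the trap obeys the analogue of Eq. (11).

Let $A_i$ be the Neumann operator $-\partial_{\theta_i}^2$ on $[0,1]$, whose eigenvalues are $\pi^2q^2$ with $q=0,1,\dots$. Then

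$$\|\partial_i\Psi\|^2=\langle A_i\rangle_\phi,\qquad\|\partial_i\Psi\|^2\ge\|\Psi(\cdot+e_i)-\Psi\|^2=\langle K_i\rangle_\phi .$$

Combining these with weights $\rho$ and $1-\rho$ gives

$$H_{CS}\succeq(1-\rho)H_L+t\rho\sum_iA_i-\tfrac12\rho\,\mathcal E_0 . \tag{20}$$

### D. The Calogero-Sutherland limit

We now chain Eqs. (13), (16) and (19) in one direction, and Eqs. (20), (16) and (8) in the other. The constants proportional to $\mathcal E_0$ are absorbed using $\mathcal E_0\le H_{CS}$. This gives

$$H\succeq(1-C\varepsilon)(H_{CS}+B),\qquad(1+C\rho)H_{CS}\succeq H+B', \tag{21}$$

where

$$B=t\rho N_f+\tfrac12\sum_ih_i,\qquad B'=t\rho\sum_iA_i .$$

Both $B$ and $B'$ act on separate tensor factors and have a unique zero-energy state. Their gaps are at least $t\rho$ and $\pi^2t\rho$, respectively. These are much larger than the degeneracy temperature $t\rho^2$ of the gas.

**Theorem.** *For every $\lambda\ge1$ there are $\varepsilon_0,C>0$ such that the following holds for bosons and fermions, for every $N$, whenever $\varepsilon\le\varepsilon_0$.*

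*(i) For $0\le T\le t\rho^{3/2}$, the free energy $F$ of $H$ obeys*

$$\Big|F-\mathcal E_0-T\sum_{j=1}^N\ln\big(1-e^{-j\hbar\omega/T}\big)\Big|\le C\varepsilon\,(\mathcal E_0+NT). \tag{22}$$

*In particular, $|E_0/\mathcal E_0-1|\le C\varepsilon$.*

*(ii) Every level with $\mathcal E_k\le t\rho$ obeys $|E_k/\mathcal E_k-1|\le C\varepsilon$.*

*(iii) Let $\psi$ be a normalized ground state of $H$, let $J$ be the isometry in the first relation of Eq. (21), and let $|0\rangle$ be the zero-energy state of $B$. Then*

$$|\langle\Psi_0\otimes0,\,J\psi\rangle|^2\ge1-C\varepsilon N^2 .$$

*(iv) For $\lambda>1$ there is $c>0$ such that, if $C\le\rho L\le N$,*

$$E_0\le\Big(1+C\rho-\frac c{\rho L}\Big)\mathcal E_0 .$$

*The term $1/\rho L$ in Eq. (1) therefore cannot be improved.*

*Proof.* (i) Write $F[A]=-T\ln{\rm Tr}\,e^{-A/T}$. It respects $\succeq$ and is additive over independent tensor factors. By Eq. (5), the thermal mean of $H_{CS}$ at any temperature $T'$ is at most $\mathcal E_0+NT'$. Differentiating in $s$ therefore gives

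$$\big|F[sH_{CS}]-F[H_{CS}]\big|\le C|s-1|(\mathcal E_0+NT),\qquad\tfrac12\le s\le2 .$$

The auxiliary partition functions are

$${\rm Tr}\,e^{-sB/T}=\Big(\frac{1+b\,e^{-st\rho/T}}{1-e^{-s\Delta/2T}}\Big)^N,\qquad{\rm Tr}\,e^{-B'/T}=\Big(\sum_{q\ge0}e^{-\pi^2q^2t\rho/T}\Big)^N .$$

Since $t\rho/T\ge\rho^{-1/2}$ and $\Delta\ge2t$, both logarithms are at most $C\rho N$. Equation (21) now gives Eq. (22). The case $T=0$ follows by taking the limit.

(ii) Any state with $B$ excited has energy above $t\rho$. The $k$th eigenvalue of $H_{CS}+B$ is therefore $\mathcal E_k$, which gives the lower bound on $E_k$. The $k$th eigenvalue of $H+B'$ is at most $(1+C\rho)\mathcal E_k<\pi^2t\rho$. Since $H\ge0$, it has $B'$ unexcited and equals $E_k$. This gives the upper bound.

(iii) By Eq. (21) and part (i), the mean of $H_{CS}+B$ in the state $J\psi$ is at most $(1+C\varepsilon)\mathcal E_0$. This operator has gap $\hbar\omega$ above $\Psi_0\otimes0$, and $\mathcal E_0/\hbar\omega\le\lambda N^2/2$.

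(iv) By Eq. (20), the ground state of $H_L$ has energy at most $(1+C\rho)\mathcal E_0$. Equation (6) then gives $\langle\sum_in_i^2\rangle\le4\lambda N^3/\rho^2$ in this state. Applying Markov's inequality twice shows that, with probability at least $1/2$, at least $N/2$ atoms lie in $|n|\le4\sqrt\lambda\,N/\rho$.

Since $\rho L\le N$, this interval is covered by at most $C'N/\rho L$ cells of length $L$, where $C'$ depends only on $\lambda$. By the Cauchy-Schwarz inequality, the number of pairs that share a cell is at least

$$\frac12\Big(\frac{N\rho L}{4C'}-N\Big)\ge cN\rho L,$$

provided $\rho L$ is large enough. Each such pair contributes at least $f(L)=c/L^2$ to $\sum_{i<j}f$. The mean of $H_L-H_v$ is thus at least $cGN\rho/L\ge c'\mathcal E_0/\rho L$, with $c'>0$ depending only on $\lambda$. Equation (8) completes the proof. ∎

The theorem covers $0<g<3/4$, where $g=\lambda(\lambda-1)$. This range was left open in Ref. [8] and was held to be unstable in Ref. [9]. The equation $g=\lambda(\lambda-1)$ has a second, negative root, whose wave function is square integrable in this range. Parts (i)–(iii) show that the array selects the root $\lambda>1$.

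### E. Tubes that hold condensates

Suppose that each of $M$ tubes holds $N_0$ bosons with contact repulsion, and that $N<M$ atoms are added. Let $\Phi_n$, $e_n$ and $\varrho_n(y)$ be the ground state, energy and density of an isolated tube with $n$ atoms. We assume that $e_n$ is strictly convex, which is the positive charging energy of Ref. [16]. The lowest level of the decoupled array then consists of the states with $N$ tubes in $\Phi_{N_0+1}$ and the rest in $\Phi_{N_0}$.

Let $t$, $\Omega$ and $d^2$ tend to zero at fixed ratios. By degenerate perturbation theory, the leading splitting of this level is given by the projected Hamiltonian. Its hopping amplitude is

$$t_*=t\int\big|\langle\Phi_{N_0}|\hat\psi(y)|\Phi_{N_0+1}\rangle\big|^2dy\le t(N_0+1) .$$

The density of tube $x$ is $\varrho_{N_0}+q_x\sigma$, with $q_x\in\{0,1\}$, where now

$$\sigma=\varrho_{N_0+1}-\varrho_{N_0},\qquad\int\sigma\,dy=1 .$$

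In the interaction between tubes, the terms with two factors $\varrho_{N_0}$ are constant. Those with one factor form a one-body potential, which we take to be offset by the applied potential. What remains is Eq. (7) on $M$ sites, with this $\sigma$ and with $t_*$ in place of $t$.

As $M\to\infty$, its levels decrease to those of $H_v$. Sections III A–C apply to $H_v$, with the length in the error term defined by Eq. (15). The CS levels are thus approached for any fixed $N_0$, with

$$G=2d^2\int\sigma^2dy=2t_*\lambda(\lambda-1). \tag{23}$$

This is a statement about successive limits, and is weaker than the theorem.

Equation (23) contains no factor $N_0^2$. In the Thomas-Fermi approximation, $\sigma$ is flat on the condensate $|y|<R$, so that $G=d^2/R$. The charging energy is $g_1/2R$. Their ratio, $2d^2/g_1$, depends on neither $N_0$ nor $R$.

The factor $N_0^2$ in Ref. [9] comes from normalizing the longitudinal mode to $N_0$ while the occupation operators already count atoms. It belongs to the constant interaction between the backgrounds.

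Nor can the charging energy be dropped. Without it, the alternating pattern $q_x=\pm N_0$ has inverse-squared energy $-\pi^2GN_0^2/12$ per tube, which overwhelms the hopping when $GN_0\gg t$. The CS gas emerges because the on-site repulsion is strong and the added atoms are dilute.

## IV. Experimental implications

### A. Measuring the statistics parameter

The size of the cloud determines $\lambda$ for any $N$. The energy $E_0$ is concave in $\Omega$, with derivative $\langle\sum_in_i^2\rangle$. This derivative lies between the difference quotients taken toward $\Omega(1\pm\sqrt\varepsilon)$. Part (i) of the theorem and $\mathcal E_0\propto\sqrt\Omega$ then give

$$\Big\langle\sum_in_i^2\Big\rangle=\frac12\sqrt{\frac t\Omega}\;N[1+\lambda(N-1)]\,\big[1+O(\sqrt\varepsilon)\big] . \tag{24}$$

In situ imaging therefore suffices to measure $\lambda$.

Two further signatures follow from the theorem. Within the error in Eq. (22), the thermal part of the free energy is independent of $\lambda$, as expected for ideal exclusion statistics [5]. For $\varepsilon N^2\ll1$, the low levels are resolved and form a ladder of spacing $\hbar\omega$. The number of levels on the $q$th rung is the number of partitions of $q$ into at most $N$ parts.

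### B. Choice of parameters

The four conditions in Eq. (1) can be met together. Fix $\lambda>1$, restore the lattice spacing $a$, and define the dipolar length $r_*=md^2/\hbar^2$. Equation (4) gives

$$t=\frac{d^2}{gLa^2},\qquad\frac t\Delta=\frac{r_*L}{2\pi ga^2} .$$

Choose $\rho=(r_*/a)^{1/3}$ and $L=a/\rho^2$. For bosons with contact repulsion this gives

$$\varepsilon\le C\Big[\Big(\frac{r_*}a\Big)^{1/3}+\frac{d^2}{g_1a^2}\Big] . \tag{25}$$

For fermions the second term is absent. The error tends to zero as $a$ grows at fixed $g_1$, for any dipole moment.

Weak dipoles thus improve the accuracy, but they slow the dynamics. For $a=0.27\,\mu$m, $L=5\,\mu$m and $\lambda=2$, the hopping $t/2\pi\hbar$ is about 2 Hz for dysprosium and about 0.02 Hz for rubidium. These figures only indicate the energy scale. Our constants are not optimized, and the theorem does not certify the accuracy at these particular values. Since there is no collective enhancement, strongly magnetic atoms are more promising than alkali atoms.

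## V. Conclusions

We have derived the repulsive Calogero-Sutherland model from dipolar atoms in an array of tubes, keeping every longitudinal mode. The energy and free energy are controlled uniformly in the atom number. For small clouds, the levels and the ground state are controlled as well. The tubes must be long compared with the interatomic distance, and need not be long compared with the cloud. Condensates lead to the same limit but do not strengthen the interaction.

We have not treated attractive dipole orientations or the cylindrical geometry of Ref. [9]. Bounds uniform in $N_0$, and bounds on individual excitation gaps in large clouds, also remain open.
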